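\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the Lohrey--Steinberg theorem\\ on membership problems in graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lohrey and Steinberg proved that the graph group of a transitive forest has decidable rational subset membership problem, and that every other graph group contains a finitely generated submonoid with undecidable membership problem. We give a short proof. For undecidability we write the submonoid down explicitly, by the same formulas for the four-vertex path and the square, and verify it with one identity and a count of leaves in a tree. This replaces Mihailova's theorem, the Novikov--Boone theorem, rational trace languages, and the reduction from rational subsets to submonoids. For decidability we condense the known argument to a short induction based on Parikh's theorem.
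\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $V$. Its \emph{graph group}, or right-angled Artin group, is
\[
A(\Gamma)=\langle\, V \mid uv=vu \text{ whenever $u$ and $v$ are adjacent}\,\rangle .
\]
A subset of $A(\Gamma)$ is \emph{rational} if it is the image of a regular language over $V^{\pm1}$. The \emph{rational subset membership problem} asks whether a given element lies in a rational subset given by a finite automaton. The \emph{submonoid membership problem} asks the same for a submonoid given by finitely many generators. The graph $\Gamma$ is a \emph{transitive forest} if $V$ can be arranged into a forest of rooted trees so that two vertices are adjacent in $\Gamma$ exactly when one is a proper ancestor of the other.

\begin{theorem}[Lohrey and Steinberg {\cite[Theorem 2 and Corollary 3]{LS}}]\leavevmode
\begin{itemize}
\item[\rm(A)] If $\Gamma$ is a transitive forest, then the rational subset membership problem for $A(\Gamma)$ is decidable.
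\item[\rm(B)] Otherwise $A(\Gamma)$ contains a fixed finitely generated submonoid in which membership is undecidable.
\end{itemize}
\end{theorem}

Finitely generated submonoids are rational. So each of the two problems is decidable exactly for transitive forests, and in all other cases it is undecidable for one fixed subset.

\paragraph{Previous proofs.}
The proof of (B) in \cite{LS} treats the square $C_4$ and the path $P_4$ separately. For $C_4$ it quotes Mihailova's theorem \cite{Mih}, which rests on the Novikov--Boone theorem. For $P_4$ it first obtains an undecidable rational subset from Aalbersberg and Hoogeboom's simulation of counter machines by trace languages \cite{AH}. It then converts that subset into a submonoid, by encoding the states of an automaton in the group and analysing cancellation with a trace rewriting system. The states can instead be encoded in a free product (\cite[Lemma 11]{LS}, see also \cite{GN}), but that free product must then be embedded in $A(P_4)$.

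Zetzsche \cite{Ze} treats $P_4$ and $C_4$ together by language-theoretic methods, for rational subsets but not for submonoids. Recently Kazachkov \cite{Ka} proved that membership in a product of two fixed finitely generated subgroups of $A(P_4)$ is undecidable. He encodes a counter machine by arithmetic progressions, realises them in a square complex glued from planes and cylinders, and analyses paths in the associated covering space. To get (B) from that theorem one still needs a passage to submonoids and an argument for $C_4$.

Part (A) is proved in \cite{LS} through closure properties of an auxiliary class of languages defined by semilinear sets. Buckheister and Zetzsche \cite{BZ} shortened and generalised the free product step. Haase and Zetzsche \cite{HZ} studied the complexity of the problem.

\paragraph{What is new.}
The main contribution is a direct proof of (B), in Section~\ref{sec:B}. One explicit submonoid works for $P_4$ and $C_4$ alike. We use only three commutation relations of $A(\Gamma)$ and two homomorphisms onto free groups. No automata, traces, normal forms in $A(\Gamma)$, embedding theorems, square complexes, or groups with unsolvable word problem are needed. Two devices make this possible.
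\begin{enumerate}
\item The integer $n$ is represented by $b^nz$, where $z$ is a marker. Steps of the computation are multiplications on both sides by a subgroup $H$, and the submonoid is generated by $H$ and $z$.
\item A homomorphism to a wreath product turns any product of generators into a sum of functions on a tree. Looking at leaves then replaces all analysis of cancellation.
\end{enumerate}

Some ingredients are known. Lemma~\ref{lem:graph} is due to Wolk \cite{Wo} and Lemma~\ref{lem:f} essentially to Conway \cite{Co}; we include their proofs. Using two commuting generators to multiply a counter goes back to \cite{AH}, and our elements $e$ and $r_i$ have close analogues in \cite{Ka}. Counter machines are simulated in a wreath product in \cite{LSZ}. Forcing a generator to occur once by an exponent sum is a familiar trick, see for example \cite{Sh}.

Our proof of (A), in Section~\ref{sec:A}, follows the idea of \cite{LS} and contracts one block at a time as in \cite{BZ}. Here we claim only economy. Taking the edges of the automaton as the alphabet, and carrying a context-free grammar through the induction, removes the auxiliary language class, the transducers, and all computation with semilinear sets.

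\paragraph{What we quote.}
We use two classical theorems, both also used in \cite{LS}.

A \emph{two-counter machine} has states $0,\dots,N-1$ and configurations $(j,x,y)$, where $j$ is a state and $x,y\ge0$ are integers. State $0$ is the halting state. Every other state carries one instruction about one of the counters. It is either ``add $1$ and go to $j'$'' or ``if the counter is positive, subtract $1$ and go to $j'$; otherwise go to $j''$''.

\smallskip\noindent
\textbf{Minsky's theorem} \cite{Min}. \emph{There is a two-counter machine for which it is undecidable whether a given configuration leads to $(0,0,0)$.} (Take a universal machine and let it empty its counters before halting.)

\smallskip
For languages $L,L'$, write $L\approx L'$ if every word of either language is a permutation of a word of the other.

\smallskip\noindent
\textbf{Parikh's theorem} \cite{Pa}. \emph{From a context-free grammar for $L$ one can compute a regular language $R\approx L$.}

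\smallskip
We also use the following textbook facts. Context-free languages have decidable emptiness and are effectively closed under union and under intersection with regular languages. In a free product, a nonempty alternating product of nontrivial elements of the factors is nontrivial. In the free group $F(x,y)$, the conjugates $y^jxy^{-j}$, $j\in\Z$, freely generate a free subgroup.

\section{Undecidability}\label{sec:B}

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:graph}
If $\Gamma$ is not a transitive forest, it has distinct vertices $a,b,c,d$ such that $ab$, $bc$, $cd$ are edges and $ac$, $bd$ are not.
\end{lemma}

\begin{proof}
Pass to a minimal induced subgraph that is not a transitive forest. Transitive forests are closed under disjoint union and under adding a vertex adjacent to all others (a new root). So our subgraph is connected, and no vertex is adjacent to all others. Let $b$ have maximal degree in it. Choose $d$ at distance two from $b$, and a common neighbour $c$. Write $\operatorname{st}(v)$ for the set consisting of $v$ and its neighbours. Since $d\in\operatorname{st}(c)\setminus\operatorname{st}(b)$ and $|\operatorname{st}(b)|\ge|\operatorname{st}(c)|$, there is $a\in\operatorname{st}(b)\setminus\operatorname{st}(c)$. It differs from $b,c,d$, which all lie in $\operatorname{st}(c)$.
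\end{proof}

\begin{lemma}\label{lem:f}
There are positive integers $m,\lambda_1,\dots,\lambda_m$ and a map $f\colon\Z\to\Z$ with $f(0)=0$ and
\begin{equation}\label{eq:f}
f(mk+i)=\lambda_ik+f(i)\qquad(k\in\Z,\ 1\le i\le m),
\end{equation}
such that it is undecidable whether a given $n$ satisfies $f^\ell(n)=0$ for some $\ell\ge0$.
\end{lemma}

\begin{proof}
Take Minsky's machine and represent $(j,x,y)$ by $(j,w)$ with $w=2^x3^y$. Then $x>0$ means $2\mid w$, and $y>0$ means $3\mid w$. So one step has the form $(j,w)\mapsto(j',\rho w)$, where $j'$ and $\rho\in\{1,2,3,\frac12,\frac13\}$ depend only on $j$ and on $w$ modulo $6$. For $j=0$ put $j'=0$ and $\rho=1$. The same rule gives an integer $\rho w$ for every $w\in\Z$.

Identify the pair $(j,w)\in\{0,\dots,N-1\}\times\Z$ with the integer $j+N(w-1)$. The rule becomes a map $f\colon\Z\to\Z$, and the configuration $(0,0,0)$ becomes the fixed point $0$. Put $m=6N$. Adding $m$ to $n$ adds $6$ to $w$, so it leaves $j'$ and $\rho$ unchanged and adds the positive integer $\rho m$ to $f(n)$. This gives \eqref{eq:f}.
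\end{proof}

Call $n$ \emph{mortal} if $f^\ell(n)=0$ for some $\ell\ge0$. Since $f(0)=0$, an integer $n$ is mortal if and only if $f(n)$ is.

\subsection{The submonoid}

Take $a,b,c,d$ from Lemma~\ref{lem:graph}. Whether $a$ and $d$ are adjacent will not matter. For $1\le i\le m$ put
\[
t_i=(d^ibd^{-i})(a^ica^{-i}),\qquad z=d^{-1}bd .
\]
Since $b$ commutes with $a$ and $c$, the element $t_ibt_i^{-1}$ lies in $\langle b,d\rangle$. Hence it commutes with $c$. Now put
\[
e=bc^{-1},\qquad
r_i=c^m\,t_ib^{-\lambda_i}t_i^{-1},\qquad
s_i=t_i\bigl(b^{f(i)}z\bigr)^{-1}t_i^{-1}\,b^iz .
\]
Let $H$ be the subgroup generated by $e$ and all the $r_i,s_i,t_i$. Let $M$ be the submonoid generated by the finite set
\[
\{e^{\pm1},\,r_i^{\pm1},\,s_i^{\pm1},\,t_i^{\pm1}: 1\le i\le m\}\cup\{z\}.
\]
By Lemma~\ref{lem:f}, part (B) follows from the next proposition.

\begin{proposition}\label{prop:B}
For every $n\in\Z$, we have $b^nz\in M$ if and only if $n$ is mortal.
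\end{proposition}

\begin{proof}[Proof of ``if'']
Write $n=mk+i$ with $1\le i\le m$. Since $c$ commutes with $b$ and with $t_ibt_i^{-1}$, we have $e^{mk}r_i^kt_i=b^{mk}t_ib^{-\lambda_ik}$. By \eqref{eq:f},
\[
(e^{mk}r_i^kt_i)\cdot b^{f(n)}z\cdot(t_i^{-1}s_i)
=b^{mk}\,t_i\,b^{f(i)}z\,t_i^{-1}s_i
=b^{mk}\,b^iz=b^nz .
\]
Thus $b^nz\in H\,b^{f(n)}z\,H$. If $n$ is mortal, iterating gives $b^nz\in HzH\subseteq M$.
\end{proof}

\subsection{The converse}

Let $F$ be the free group on $\tau_1,\dots,\tau_m$, with identity element $o$. Its Cayley graph is a tree, with an edge from $v$ to $v\tau_i$ for each $v\in F$ and each $i$. Let $P$ be the additive group of finitely supported functions $F\to\Z^2$. Write $(x,y)_v$ for the function with value $(x,y)$ at $v$ and zero elsewhere. The group $F$ acts on $P$ by $u\cdot(x,y)_v=(x,y)_{uv}$. The wreath product $P\rtimes F$ has multiplication $(\xi,u)(\eta,v)=(\xi+u\cdot\eta,\,uv)$, and we regard $P$ and $F$ as subgroups of it.

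Let $K=\langle b,c,z,t_1,\dots,t_m\rangle\le A(\Gamma)$. It contains $M$.

\begin{lemma}\label{lem:hom}
There is a homomorphism $K\to P\rtimes F$, written $g\mapsto(\delta(g),\bar g)$, with
\[
b\mapsto(1,0)_o,\qquad c\mapsto(1,0)_o,\qquad z\mapsto(0,1)_o,\qquad t_i\mapsto\tau_i .
\]
\end{lemma}

\begin{proof}
Since $b$ and $d$ are not adjacent, killing all other vertices gives a homomorphism $A(\Gamma)\to F(b,d)$. It kills $c$ and sends $z,b,t_1,\dots,t_m$ to the elements $d^jbd^{-j}$, $-1\le j\le m$, which form a basis of a free subgroup. Hence there is a homomorphism $\varphi_1\colon K\to P\rtimes F$ that kills $c$ and takes the required values on $z$, $b$ and the $t_i$.

Likewise $A(\Gamma)\to F(a,c)$ kills $b$ and $z$, and sends $c,t_1,\dots,t_m$ to the elements $a^jca^{-j}$, $0\le j\le m$. Hence there is $\varphi_2\colon K\to P\rtimes F$ that kills $b$ and $z$ and takes the required values on $c$ and the $t_i$.

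The $F$-coordinates of $\varphi_1$ and $\varphi_2$ agree on the generators of $K$, so we may write $\varphi_j(g)=(\delta_j(g),\bar g)$. Since $P$ is abelian, $g\mapsto(\delta_1(g)+\delta_2(g),\bar g)$ is a homomorphism, and it has the required values.
\end{proof}

We have $\delta(gh)=\delta(g)+\bar g\cdot\delta(h)$ and $\delta(g^{-1})=-\bar g^{-1}\cdot\delta(g)$. On the generators of $H$,
\begin{equation}\label{eq:delta}
\delta(e)=\delta(t_i)=0,\qquad
\delta(r_i)=(m,0)_o-(\lambda_i,0)_{\tau_i},\qquad
\delta(s_i)=(i,1)_o-(f(i),1)_{\tau_i}.
\end{equation}
Define a \emph{dipole} on the edge from $v$ to $v\tau_i$ to be a function
\[
v\cdot\bigl(k\,\delta(r_i)+l\,\delta(s_i)\bigr)
=(mk+il,\;l)_v-(\lambda_ik+f(i)l,\;l)_{v\tau_i},\qquad k,l\in\Z .
\]
The dipoles on a given edge form a group, and $F$-translates of dipoles are dipoles. We need two further properties.
\begin{itemize}
\item[(D1)] \emph{A nonzero dipole is nonzero at both ends of its edge.} Indeed, vanishing at either end forces $l=0$, and then $k=0$ because $m,\lambda_i\ne0$.
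\item[(D2)] \emph{If a dipole has value $(x,1)$ at one end, then it has value $-(x',1)$ at the other, where $x'=f(x)$ or $x=f(x')$.} Indeed $l=\pm1$, so by \eqref{eq:f} the dipole is $\pm\bigl((j,1)_v-(f(j),1)_{v\tau_i}\bigr)$ for some $j\equiv i\pmod m$.
\end{itemize}

\begin{proof}[Proof of ``only if'' in Proposition~\ref{prop:B}]
Write $b^nz$ as a product of generators of $M$ and apply $\delta$. By \eqref{eq:delta}, the function $\delta(b^nz)=(n,1)_o$ is a sum of dipoles and of one term of the form $(0,1)_u$ for each factor equal to the generator $z$. Add up the second coordinates over all vertices. Each dipole contributes $0$, so there is exactly one such factor. Thus, for some $u\in F$,
\[
\xi=(n,1)_o-(0,1)_u
\]
is a sum of dipoles. Collecting terms, write $\xi$ as a sum of nonzero dipoles on distinct edges. If there are none, then $\xi=0$, so $n=0$ and $n$ is mortal.

Otherwise these edges form a nonempty finite forest. By (D1), $\xi$ is nonzero at each of its leaves, so the only possible leaves are $o$ and $u$. Each component has at least two leaves, and a finite tree with exactly two leaves is a path. So the forest is a single path $o=v_0,v_1,\dots,v_\ell=u$, with $u\neq o$.

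Follow this path. The first dipole has value $(n,1)$ at $v_0$, so by (D2) its value at $v_1$ has the form $-(n_1,1)$. If $v_1\neq u$, then $\xi$ vanishes at $v_1$, so the second dipole has value $(n_1,1)$ there. Continuing, we obtain integers $n=n_0,n_1,\dots,n_\ell$ such that, for each $j<\ell$, either $n_{j+1}=f(n_j)$ or $n_j=f(n_{j+1})$. The value of $\xi$ at $u$ gives $n_\ell=0$. Of two consecutive terms, either both are mortal or neither is. Hence $n$ is mortal.
\end{proof}

This proves (B).

\section{Decidability}\label{sec:A}

By an \emph{automaton} we mean a finite directed multigraph whose edges are labelled by elements of $V^{\pm1}\cup\{1\}$. Its vertices are called states. We regard a path as a word over the set $E$ of edges. A path is \emph{null} if the product of its labels is $1$ in $A(\Gamma)$. Let $T(p,q)\subseteq E^*$ be the set of null paths from $p$ to $q$. It contains the empty word when $p=q$.

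\begin{proposition}\label{prop:A}
Given a transitive forest $\Gamma$, an automaton and states $p,q$, one can compute a context-free grammar for a language $L\approx T(p,q)$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. If $V$ is empty, every path is null and $T(p,q)$ is regular. Otherwise the underlying rooted forest has either one tree or several.

\smallskip
\emph{One tree.} Let $v$ be its root. Then $\Gamma-v$ is a transitive forest and $A(\Gamma)=A(\Gamma-v)\times\langle v\rangle$. Replace the labels $v^{\pm1}$ by $1$, and let $T'\subseteq E^*$ be the resulting set of null paths from $p$ to $q$. Then $T(p,q)=T'\cap C$, where $C\subseteq E^*$ consists of the words with equally many edges originally labelled $v$ and $v^{-1}$. The language $C$ is context-free and closed under permuting letters. By induction and Parikh's theorem we can compute a regular language $R\approx T'$. Then $T(p,q)\approx R\cap C$, and $R\cap C$ is context-free.

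\smallskip
\emph{Several trees.} Now $A(\Gamma)=A(\Gamma_1)*A(\Gamma_2)$ for smaller transitive forests $\Gamma_1,\Gamma_2$ with vertex sets $V_1,V_2$. For every ordered pair of states $x,y$, add a new edge $[x,y]$ from $x$ to $y$ labelled $1$. Call a path of the enlarged automaton a \emph{block} if all its labels lie in $V_1^{\pm1}\cup\{1\}$ or all lie in $V_2^{\pm1}\cup\{1\}$. Let $B(x,y)$ be the set of null blocks from $x$ to $y$. Consider the grammar whose terminals are the old edges, whose nonterminals are the new edges, and whose (infinitely many) productions are
\[
[x,y]\to w\qquad\text{for } w\in B(x,y).
\]

We claim that the words derivable from $[p,q]$ are exactly the null paths from $p$ to $q$ in the enlarged automaton. The edge $[p,q]$ is such a path, and every production takes such paths to such paths. Conversely, let $w$ be a null path from $p$ to $q$. We use induction on the number of its edges with label other than $1$. If there are none, then $w\in B(p,q)$. Otherwise cut $w$ into blocks that belong alternately to the two free factors and that each contain a label other than $1$. Their product is trivial in the free product, so one of these blocks is null. Say it runs from $x$ to $y$, and replace it by the edge $[x,y]$. The resulting null path is derivable by induction, and one more production gives $w$. This proves the claim. In particular, the terminal words derivable from $[p,q]$ form $T(p,q)$.

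By the induction hypothesis for $\Gamma_1$ and $\Gamma_2$, and closure under union, we can compute context-free languages $B'(x,y)\approx B(x,y)$. Using $B'$ in place of $B$ only permutes the children of nodes in derivation trees, so the new grammar generates from $[p,q]$ a language $L\approx T(p,q)$. To get a finite grammar for $L$, take grammars for the languages $B'(x,y)$ with disjoint sets of fresh nonterminals and start symbols $S_{xy}$. Form their union and add the productions $[x,y]\to S_{xy}$.
\end{proof}

\begin{proof}[Proof of {\rm(A)}]
Suppose we are given a word $w$ and a finite automaton with initial state $p$. Add a new path labelled $w^{-1}$ that ends in a new state $q$, and join every final state to the start of this path by an edge labelled $1$. Then $w$ represents an element of the given rational subset if and only if $T(p,q)\ne\emptyset$. By Proposition~\ref{prop:A}, this is decided by an emptiness test for a context-free grammar.
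\end{proof}

This completes the proof of the Theorem.

\section{Two complements}

Neither remark is needed for the Theorem.

\paragraph{The shape of the submonoid.}
The monoid $M$ is generated by a finitely generated subgroup and one more element, and the proof shows that membership in the double coset $HzH$ is already undecidable. One cannot take $M$ to be a subgroup in general, because subgroup membership in $A(P_4)$ is decidable \cite{KWM}.

\paragraph{The larger decidable class.}
Theorem~1 of \cite{LS} gives decidability for all groups built from the trivial group by finitely generated subgroups, finite extensions, direct products with $\Z$, and finite graphs of groups with finite edge groups. This also follows from (A). Decidability passes to finitely generated subgroups and to finite extensions \cite{Gr}. So it suffices to show that each such group has a finite-index subgroup that embeds in the graph group of a transitive forest.

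The first three operations clearly preserve this property. For the fourth, let $G$ be the fundamental group of the graph of groups. In each vertex group $G_v$ choose a finite-index normal subgroup $N_v$ that embeds as required. It is torsion-free, so the edge groups embed in the quotients $G_v/N_v$. Thus $G$ maps onto the fundamental group of a finite graph of finite groups, which has a free normal subgroup of finite index \cite[II.2.6]{Se}. The preimage of this subgroup meets each $G_v$ in $N_v$, and acts on the Bass--Serre tree of $G$ with finite quotient and trivial edge stabilisers. It is therefore a free product of finitely many copies of the groups $N_v$ and of $\Z$, and so it embeds as required.

\begin{thebibliography}{99}\small

\bibitem{AH} IJ.~J. Aalbersberg and H.~J. Hoogeboom, Characterizations of the decidability of some problems for regular trace languages, \emph{Math. Systems Theory} 22 (1989), 1--19.

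\bibitem{BZ} P. Buckheister and G. Zetzsche, Semilinearity and context-freeness of languages accepted by valence automata, \emph{MFCS 2013}; arXiv:1306.3260.

\bibitem{Co} J.~H. Conway, Unpredictable iterations, \emph{Proceedings of the 1972 Number Theory Conference}, Boulder, 49--52.

\bibitem{GN} R.~D. Gray and C.-F. Nyberg-Brodda, Membership problems in braid groups and Artin groups, arXiv:2409.11335.

\bibitem{Gr} Z. Grunschlag, \emph{Algorithms in Geometric Group Theory}, PhD thesis, University of California, Berkeley, 1999.

\bibitem{HZ} C. Haase and G. Zetzsche, Presburger arithmetic with stars, rational subsets of graph groups, and nested zero tests, \emph{LICS 2019}, 1--14.

\bibitem{KWM} I. Kapovich, R. Weidmann and A. Myasnikov, Foldings, graphs of groups and the membership problem, \emph{Internat. J. Algebra Comput.} 15 (2005), 95--128.

\bibitem{Ka} I. Kazachkov, The membership problem for right-angled Artin groups and mapping class groups, arXiv:2611.37215 (2026).

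\bibitem{LS} M. Lohrey and B. Steinberg, The submonoid and rational subset membership problems for graph groups, \emph{J. Algebra} 320 (2008), 728--755; arXiv:math/0608768. Numbering refers to the arXiv version.

\bibitem{LSZ} M. Lohrey, B. Steinberg and G. Zetzsche, Rational subsets and submonoids of wreath products, \emph{Inform. and Comput.} 243 (2015), 191--204.

\bibitem{Mih} K.~A. Mihailova, The occurrence problem for direct products of groups, \emph{Mat. Sb.} 70 (1966), 241--251.

\bibitem{Min} M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967, Chapter 14.

\bibitem{Pa} R.~J. Parikh, On context-free languages, \emph{J. ACM} 13 (1966), 570--581.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} D. Shafrir, Is decidability of the Submonoid Membership Problem closed under finite extensions?, arXiv:2405.12921.

\bibitem{Wo} E.~S. Wolk, A note on ``The comparability graph of a tree'', \emph{Proc. Amer. Math. Soc.} 16 (1965), 17--20.

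\bibitem{Ze} G. Zetzsche, The emptiness problem for valence automata over graph monoids, arXiv:1710.07528.

\end{thebibliography}
\end{document}
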